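\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,theorem,palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\normalfont}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\bdy}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\udot}{{\scriptscriptstyle\bullet}}
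\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hypertoric intersection cohomology without resolutions}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Braden and Proudfoot identified the equivariant intersection cohomology of a
hypertoric variety with the sections of a minimal extension sheaf on a poset
of flats. In the affine unimodular case they lifted the resulting product to a
unique ring structure on the intersection cohomology sheaf. We give short
proofs of both theorems that use no resolution of singularities, decomposition
theorem, or point count. Our construction of the ring structure also applies
to unimodular hypertoric varieties that are not affine.
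\end{quote}
}

To a rational hyperplane arrangement $\cH$, Bielawski and Dancer \cite{BD}
attach a hypertoric variety $\M$ with an action of a torus $T$. When $\cH$ is
central, Proudfoot and Webster \cite{PW} found the intersection Betti numbers
of $\M$ by working over finite fields, and they conjectured that
$\IH^\udot_T(\M)$ is naturally isomorphic to the ring $R(\cH)$ generated by the
reciprocals of the linear forms defining $\cH$. Braden and Proudfoot \cite{BP}
settled this conjecture with two theorems. The first says that, for any
rational arrangement, the local equivariant intersection cohomology groups of
$\M$ form a rigid minimal extension sheaf whose space of global sections is
$\IH^\udot_T(\M)$ (Theorem \ref{first} and Corollary \ref{ring} below). The
second says that, if $\cH$ is central and unimodular, the product on $R(\cH)$
comes from a unique ring structure on the IC sheaf in the equivariant derived
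category (Theorem \ref{second}). This paper gives simpler proofs of both.

The proof of the first theorem in \cite{BP} passes through an orbifold
resolution of $\M$. It uses the topology of the fibers, the cohomology ring of
the resolution \cite{Ko,HSt}, the decomposition theorem \cite{BBD}, and the
Betti numbers of \cite{PW}. We replace these by an induction on the rank $r$,
carried out on the affine space $\M/T$. A Leray spectral sequence involving
only spheres determines the equivariant stalk of the IC sheaf below degree
$2r$. What remains is to show that one map is injective in degree $2r$, and
after restriction to the open stratum this follows from a sum of squares
identity (Proposition \ref{key}). A proof avoiding the decomposition theorem
was asked for at the end of \cite[\S4.2]{BP}.

For the second theorem, \cite[\S5]{BP} introduces another localization functor,
develops a theory of generalized minimal extension sheaves, computes a
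cohomology ring for each pair of incident strata, and then compares the two
functors. None of these steps is needed here. We extend the product over one
stratum at a time, correct it on a basis, and observe that the error then
vanishes identically. The argument does not require $\cH$ to be central, so it
also proves the generalization predicted at the end of \cite[\S5.4]{BP}.

Besides the basic properties of IC sheaves and of the equivariant derived
category \cite{GM,BeL}, our only substantial input is the description of
$R(\cH)$ by Proudfoot and Speyer \cite{PS}, a result of commutative algebra
that is also used in \cite{BP}. We take from \cite{BP} the localization
functor, the sheaf of rings $\cR$, and the idea of controlling morphisms by
parity (see also \cite{JMW}), and we prove what we need about them. Minimal
extension sheaves and the degree argument for their rigidity go back to
\cite{BBFK,BrL}. Our sum of squares plays the role that definiteness of
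intersection forms plays for semismall maps \cite{dCM}. For hypertoric
resolutions those forms were studied by Hausel and Swartz \cite{HSw}, and
related forms underlie the work of Braden and Mautner \cite{BM} on perverse
sheaves in the affine unimodular case. In that case McBreen and Proudfoot
\cite{MP} have also recovered the product on $\IH^\udot_T(\M)$ from quantum
cohomology, by an argument that relies on \cite{BBD} and \cite{PW}.

\section{Arrangements, hypertoric varieties, and localization}

In this section we fix notation, describe the local structure of a hypertoric
variety, and state the first theorem. All cohomology has real coefficients.

\subsection{Sheaves on the poset of flats}

Let $I$ be a finite totally ordered set, and let $V\subset\R^I$ be an affine
subspace on which no coordinate $x_i$ is constant. We assume that the parallel
linear subspace $V_0$ is defined over $\mathbb Q$. The hyperplanes
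$V\cap\{x_i=0\}$, which need not be distinct, form a rational
{\bf arrangement} $\cH$. It is {\bf central} if $V=V_0$, and its rank is
$\dim V$.

The words {\bf independent}, {\bf basis} and {\bf circuit}, applied to subsets
of $I$, refer to the linear forms $x_i|_{V_0}$. Thus a circuit $C$ supports a
relation $\sum_{i\in C}a_ix_i|_{V_0}=0$, unique up to scale. We call $\cH$
{\bf unimodular} if the image of $V_0\cap\Z^I$ in $\Z^J$ is saturated for every
$J\subset I$. In that case we may take every $a_i$ to be $\pm1$. Indeed, if the
$a_i$ are integers with no common factor, then the image in $\Z^C$ is the full
lattice of solutions of the relation, and its projection to $\Z^{C\sm i}$ has
index $|a_i|$.

A {\bf flat} is a set of the form $\{i\mid x_i(v)=0\}$ with $v\in V$. The flats
form a poset $L$ under inclusion, and $L$ is closed under intersection. Hence
a subset $J$ of a flat lies in a smallest flat $\bar J$. For $F\in L$, the
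image $V(F)$ of $V$ in $\R^F$ is a linear subspace, whose dimension we denote
by $\rk F$. It defines a central arrangement $\cH_F$ with poset of flats
$U_F:=\{E\in L\mid E\le F\}$. We put $\bdy F:=U_F\sm\{F\}$.

The open subsets of $L$ are the unions of the sets $U_F$. A sheaf $\cF$ on $L$
consists of stalks $\cF(F)$ and compatible restriction maps $\cF(F)\to\cF(E)$
for $E\le F$, and a section over an open set is a compatible family of elements
of the stalks. We write $\cF(F,\bdy F)$ for the kernel of
$\cF(F)\to\cF(\bdy F)$. The rings $\cA(F):=\Sym V(F)$ form a sheaf $\cA$ of
quotients of $A:=\Sym V_0$, graded so that $V_0$ has degree two.

A graded $\cA$-module $\cF$ is {\bf pure} if every $\cF(F)$ is a finitely
generated free $\cA(F)$-module that surjects onto $\cF(\bdy F)$. A
{\bf minimal extension sheaf} is an indecomposable pure module with
$\cF(\emptyset)=\R$. A module is {\bf rigid} if all of its graded automorphisms
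are scalars.

\subsection{Hypertoric varieties}

The Hopf map $\C^2\to\R\times\C=\R^3$, $(z,w)\mapsto(|z|^2-|w|^2,2zw)$, is the
quotient by the action $(tz,t^{-1}w)$ of $U(1)$. Let
$\Psi\colon(\C^2)^I\to(\R^3)^I$ be the product of $I$ copies of it, so that
$\Psi$ is the quotient by $T^I:=U(1)^I$. Let $K\subset T^I$ be a closed
subgroup with Lie algebra $V_0^\perp$, and put
\[
Y:=V\times V_0\times V_0\subset(\R^3)^I,\qquad
\M:=\Psi^{-1}(Y)/K,\qquad T:=T^I/K.
\]
The {\bf hypertoric variety} of $\cH$ is obtained by taking $K$ connected. We
allow any $K$, because disconnected groups occur in normal slices when $\cH$ is
not unimodular, as noted in \cite[\S3.2]{BM}. In all cases $T$ is a torus with
$H^\udot_T(pt)=A$, and $\Psi$ induces a map $\mu\colon\M\to Y$ that identifies
$Y$ with $\M/T$.

Let $y_i\colon Y\to\R^3$ be the coordinate projections. The set
$\pi(y):=\{i\mid y_i=0\}$ is a flat, since for $y=(v,v',v'')$ it is the flat of
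a generic point of $v+\R v'+\R v''$. This defines a continuous map
$\pi\colon Y\to L$. For a flat $F$ and an open set $U\subset L$, put
\[
Y_F:=\{y\mid\pi(y)\ge F\},\quad Y_F^\circ:=\pi^{-1}(F),\quad
S_F:=\mu^{-1}(Y_F^\circ),\quad \M_U:=\bigcup_{E\in U}S_E.
\]
Then $Y_F$ is an affine subspace of codimension $3\rk F$, and $Y_F^\circ$ is
obtained from it by removing finitely many affine subspaces of codimension
three. The stabilizer of each point of $S_F$ is the torus
$T_F:=T^F/(K\cap T^F)$. If $\cH$ is central of positive rank, scaling makes
$\M$ a cone with vertex $S_I$. Let $\M_F$ be the $T_F$-space constructed from
$\cH_F$ and $K\cap T^F$. The following description is standard; compare
\cite[\S2]{PW} and \cite[\S2.3]{BP}.

\begin{lemma}\label{slice}
Every $y\in Y_F^\circ$ has arbitrarily small convex open neighborhoods $N$ that
admit an equivariant, stratum-preserving homeomorphism
\[\mu^{-1}(N)\cong(T\times_{T_F}\M_F)\times D,\]
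where $D$ is a ball in $Y_F$.
\end{lemma}

\begin{proof}
Split the projection onto the coordinates in $F$ to write
$Y\cong V(F)^3\times Y_F$. Let $N=D'\times D$ be a product of balls centered at
$y$, so small that $y_i\ne0$ on $N$ for all $i\notin F$. The pullbacks of the
Hopf bundle along these $y_i$ are trivial over $N$. Therefore
$\Psi^{-1}(N)\cong T^{I\sm F}\times\Psi_F^{-1}(D')\times D$, where $\Psi_F$ is
the product of the Hopf maps indexed by $F$. Now divide by $K$ and stretch $D'$
radially onto $V(F)^3$.
\end{proof}

Thus the $S_F$ stratify $\M$, and $S_F$ has real codimension $4\rk F$. The open
stratum is a principal $T$-bundle over $Y^\circ:=Y^\circ_\emptyset$, so it is
orientable. Let $\iota_F\colon S_F\to\M$ be the inclusion, and let
$\IC\in D^b_T(\M)$ be the equivariant intersection cohomology sheaf, normalized
so that $\iota_\emptyset^*\IC=\R$. The cohomology sheaves of $\iota_F^*\IC$ and
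$\iota_F^!\IC$ are locally constant. For $F\neq\emptyset$, the support condition
and self-duality of $\IC$ say that
\begin{equation}\label{IC}
H^k(\iota_F^*\IC)=0\ \text{ for }k\ge2\rk F,\qquad
H^k(\iota_F^!\IC)\cong H^{4\rk F-k}(\iota_F^*\IC)^*.
\end{equation}

\subsection{The localization functor}

For a constructible object $P\in D^b_T(\M)$, let $P^\mu$ be the graded sheaf on
$Y$ associated with the presheaf $O\mapsto H^\udot_T(\mu^{-1}(O);P)$. The
{\bf localization} of $P$ is $\Loc P:=\pi_*P^\mu$, where the pushforward is not
derived. By Lemma \ref{slice}, $P^\mu$ is locally constant on each $Y_F^\circ$,
and its stalk at $y$ is the equivariant cohomology of $P$ on the orbit
$\mu^{-1}(y)$.

\begin{lemma}\label{descent}
If a sheaf $\cG$ on $Y$ is locally constant on each $Y_F^\circ$, then
$\pi^*\pi_*\cG\cong\cG$.
\end{lemma}

\begin{proof}
Each $Y_F^\circ$ is connected and simply connected, so $\cG$ is constant on it,
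say with value $\cF(F)$. A germ at $y\in Y_F^\circ$ extends to a convex
neighborhood of $y$. For $E\le F$ this neighborhood meets $Y_E^\circ$ in a
nonempty connected set, so the germ determines an element of $\cF(E)$. The
resulting map $\cF(F)\to\cF(E)$ is locally constant in $y$, hence independent
of $y$. These maps make $\cF$ a sheaf on $L$, and the local sections of $\cG$
and $\pi^*\cF$ are the same families of germs. A section over $\pi^{-1}(U)$ is
a compatible family of elements of $\cF(F)$ for $F\in U$, so $\pi_*\cG=\cF$.
\end{proof}

It follows that $(\Loc P)(F)$ is the equivariant cohomology of $P$ on any orbit
in $S_F$, so $\Loc P$ is a graded $\cA$-module. By Lemma \ref{slice}, the
restriction of $\Loc\IC$ to $U_F$ is the corresponding sheaf for $\M_F$, and
its stalk at $F$ is $\IH^\udot_{T_F}(\M_F)$. For each open $U\subset L$, taking
germs gives an $A$-linear map
\[\Gamma\colon\IH^\udot_T(\M_U)\to(\Loc\IC)(U).\]

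\begin{theorem}\label{first}
{\em \cite[Theorem 2.7]{BP}} Let $\cH$ be any rational arrangement, and let
$\cL$ be a minimal extension sheaf on $L$. Then $\cL$ is rigid, the graded
$\cA$-modules $\Loc\IC$ and $\cL$ are isomorphic, and
$\Gamma\colon\IH^\udot_T(\M)\to\cL(L)$ is an isomorphism of graded $A$-modules.
\end{theorem}

\section{Two sheaves of rings on the poset of flats}

In this section we compare a sheaf $\cR$, which will turn out to be $\Loc\IC$,
with a sheaf $\cQ$ that records the cohomology of the open stratum.
Intersection cohomology plays no part in the comparison.

\subsection{Broken circuit bases}

A {\bf broken circuit} is a circuit with its least element removed. A subset of
a flat is called {\bf nbc} if it contains no broken circuit, and such a set is
independent. A flat that contains all but one element of a circuit of $\cH_F$
contains the whole circuit, provided that it lies in $U_F$. When $\cH$ is not
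central we use only the circuits that lie in a flat $F$ containing the given
subset; by the previous sentence, the choice of $F$ does not matter.

Let $e_i$, $i\in I$, be variables of degree two, and put
$e_J:=\prod_{i\in J}e_i$. For $\cH$ central, define
\[
R(\cH):=\R[e_i\mid i\in I]\Big/
\Big\langle\sum_{i\in C}a_i\,e_{C\sm i}\ \Big|\ C\text{ a circuit}\Big\rangle .
\]
This is an algebra over $\Sym V$, with $v\in V$ acting as $\sum_ix_i(v)e_i$.

\begin{proposition}\label{PS}
{\em \cite[Theorem 4 and Proposition 7]{PS}} Let $\cH$ be central of rank
$r>0$. The monomials with nbc support form a basis of $R(\cH)$. As a
$\Sym V$-module, $R(\cH)$ is free on finitely many generators of degree at most
$2r-2$.
\end{proposition}

In \cite{PS} the generators are counted by the $h$-polynomial of the complex of
nbc sets. That polynomial has degree less than $r$ because the complex is a
cone on the least element of $I$.

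We also write $e_i$ for the pullback along $y_i$ of the first Chern class of
the Hopf bundle on $\R^3\sm\{0\}$. It is defined on the whole open set
$\{y_i\ne0\}$. The $T$-bundle $S_\emptyset\to Y^\circ$ is associated with the
product of these circle bundles, so $v\in V_0$ acts on
$H^\udot_T(S_\emptyset)=H^\udot(Y^\circ)$ as $\sum_ix_i(v)e_i$. The next result
is known \cite{dLS,Co,Mo}, and we include its short proof.

\begin{proposition}\label{open}
Each $Y_F^\circ$ has cohomology only in even degrees. If $\cH$ is central, then
the classes $e_J$ with $J$ nbc form a basis of $H^\udot(Y^\circ)$, and every
circuit $C$ gives a relation
\begin{equation}\label{signs}
\sum_{i\in C}\sgn(a_i)\,e_{C\sm i}=0.
\end{equation}
\end{proposition}

\begin{proof}
The space $Y^\circ$ makes sense for any finite family of affine functions on an
affine space, and each $Y_F^\circ$ is of this form. We use induction on the
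size of the family, the empty family being trivial. A nonzero constant function
may be dropped, and a zero function makes $Y^\circ$ empty and leaves no nbc
sets. Otherwise let $n$ be the last index, let $Y'$ be the space obtained by
omitting $x_n$, and let $Y'':=Y'\cap\{y_n=0\}$. This is a submanifold of
codimension three with complement $Y^\circ$. By induction $Y'$ and $Y''$ have
even cohomology, so the Gysin sequence breaks up as
\[0\to H^k(Y')\to H^k(Y^\circ)\to H^{k-2}(Y'')\to0.\]
The last map sends $e_ne_J$ to $\pm e_J$ for $n\notin J$. In the central case
the nbc sets are those for $Y'$ together with the sets $J\cup n$ with $J$ nbc
for $Y''$ \cite[\S7.4]{Bj}. This proves the first two claims.

Multiplying $x_i$ by $a_i$ multiplies $e_i$ by $\sgn(a_i)$, because the
antipodal map of $S^2$ has degree $-1$. This proves \eqref{signs} for $|C|=2$.
For $|C|>2$ it reduces us, by pulling back, to the case where $I=C$ and every
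$a_i$ is $1$. The classes $e_{C\sm i}$ then span a space of dimension $|C|-1$.
Their relations form a line in $\R^C$ that is stable under all permutations,
and the only such line is spanned by $(1,\dots,1)$.
\end{proof}

\subsection{The sheaves \boldmath$\cR$ and \boldmath$\cQ$}

Put $\cR(F):=R(\cH_F)$, and define $\cR(F)\to\cR(E)$ by setting $e_i=0$ for
$i\notin E$. This respects the relations, since a circuit of $\cH_F$ that is
not contained in $E$ has at least two elements outside $E$. We obtain a sheaf
$\cR$ of $\cA$-algebras, and we put $R:=\cR(L)$. If $\cH$ is central, then
$R=R(\cH)$.

Let $\cQ$ be the localization of the derived pushforward
$\iota_{\emptyset*}\R$. With $N$ as in Lemma \ref{slice}, we have
$\cQ(F)=H^\udot(N\cap Y^\circ)$, which is the ring of Proposition \ref{open}
for $\cH_F$. For $i\notin F$ the class $e_i$ extends over the contractible set
$N$, so it vanishes in $\cQ(F)$. Thus the restriction maps of $\cQ$ are also
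given by setting variables to zero.

A monomial with nbc support $J$ is a basis element of $\cR(F)$ when
$F\ge\bar J$, and it restricts to zero at all other flats. Writing $\R_{\ge G}$
for the constant sheaf on $\{F\mid F\ge G\}$ extended by zero, we therefore
have a decomposition of sheaves of graded vector spaces
\begin{equation}\label{sum}
\cR=\bigoplus_{f}\ \R_{\ge G(f)}\cdot f,\qquad \deg f\ge2\rk G(f).
\end{equation}
Here $f$ runs over the monomials with nbc support, and $G(f)$ is the smallest
flat containing the support of $f$. The same holds for $\cQ$, with $f$
square-free. The following facts can be read off from these decompositions.

\begin{lemma}\label{monomials}
Let $F$ be a flat, and let $\cF$ be either $\cR$ or $\cQ$.
\begin{enumerate}
\item[(a)] The map $\cF(F)\to\cF(\bdy F)$ is surjective, and it is bijective in
degrees less than $2\rk F$.
\item[(b)] In degree $2\rk F$, both $\cR(F,\bdy F)$ and $\cQ(F)$ have a basis
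consisting of the $e_B$, where $B$ is an nbc basis of $\cH_F$.
\item[(c)] The ring $R$ is generated by the $e_i$, and
$\cR(F)=R/\langle e_i\mid i\notin F\rangle$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{rigid}
Over any nonempty open subset of $L$, a graded $\cA$-linear map from $\cR$ to
$\cR$ or $\cQ$ is determined by its stalk at $\emptyset$. The sheaf $\cR$ is a
rigid minimal extension sheaf, and every minimal extension sheaf is isomorphic
to it.
\end{lemma}

\begin{proof}
Suppose that such a map vanishes on $\bdy F$, where $F\ne\emptyset$. The
generators of $\cR(F)$ have degree less than $2\rk F$, so Lemma
\ref{monomials}(a) shows that the map kills them. The first claim follows by
induction. Hence all graded endomorphisms of the pure module $\cR$ are scalars,
and $\cR$ is rigid and indecomposable. If $\cL$ is any minimal extension sheaf,
purity lets us extend the identity at $\emptyset$, one flat at a time, to maps
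$\cR\to\cL\to\cR$. Their composition is the identity and $\cL$ is
indecomposable, so they are isomorphisms.
\end{proof}

\subsection{A sum of squares}

The following proposition takes the place of the decomposition theorem.

\begin{proposition}\label{key}
Let $\theta\colon\cR\to\cQ$ be a graded $\cA$-linear map that is the identity
at $\emptyset$. For every flat $F$, the map
$\theta\colon\cR(F,\bdy F)\to\cQ(F)$ is bijective in degree $2\rk F$.
\end{proposition}

\begin{proof}
We use induction on $r=\rk F$, and we may assume that $\cH$ is central, $F=I$,
and $r>0$. By Lemma \ref{monomials}(b), it is enough to prove surjectivity. Fix
a determinant function on $V^*$. For each independent set
$J=\{j_1<\dots<j_{r-1}\}$, define $v_J\in V$ by
\[\xi(v_J)=\det(x_{j_1},\dots,x_{j_{r-1}},\xi)\qquad\text{for all }\xi\in V^*.\]

We first show that $v_Je_J$ lies in the image. By induction, there is a linear
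combination $g$ of the monomials $e_B$, with $B$ an nbc basis of
$\cH_{\bar J}$, such that $\theta(g)=e_J$ in $\cQ(\bar J)$. Regard $g$ as an
element of $\cR(I)$. Both $g$ and $e_J$ vanish at every proper flat other than
$\bar J$, so $\theta(g)$ and $e_J$ agree on $\bdy I$. They have degree $2r-2$,
so they are equal in $\cQ(I)$ by Lemma \ref{monomials}(a). Since $v_J$ maps to
zero in $V(\bar J)$, we have $v_Jg\in\cR(I,\bdy I)$, and $\theta(v_Jg)=v_Je_J$.

It remains to show that the classes $v_Je_J$ span $H^{2r}(Y^\circ)$. Fix an
element $o\in I$. For a basis $B$, let $w_B>0$ be the absolute value of its
determinant, and write $x_o=\sum_{i\in B}c_{B,i}\,x_i$. Then
\begin{equation}\label{exchange}
e_B=\sum_{i\in B}\sgn(c_{B,i})\,e_o\,e_{B\sm i},
\end{equation}
where $\sgn 0=0$. This is trivial if $o\in B$, and otherwise it is the relation
\eqref{signs} for the circuit $C\subset B\cup o$, multiplied by $e_{B\sm C}$.
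If $J=B\sm i$, then $|x_i(v_J)|=w_B$ and $x_o(v_J)=c_{B,i}\,x_i(v_J)$. Thus
\[w_B\sgn(c_{B,i})=s_J\,x_i(v_J),\qquad\text{where } s_J:=\sgn x_o(v_J).\]
Moreover, $x_i(v_J)=0$ unless $J\cup i$ is a basis. For any linear functional
$\lambda$ on $H^{2r}(Y^\circ)$, we apply \eqref{exchange} to one factor of each
square to obtain
\begin{align*}
\sum_Bw_B\,\lambda(e_B)^2
&=\sum_Js_J\,\lambda(e_oe_J)\sum_{i\in I}x_i(v_J)\,\lambda(e_ie_J)\\
&=\sum_Js_J\,\lambda(e_oe_J)\,\lambda(v_Je_J).
\end{align*}
If $\lambda$ kills every $v_Je_J$, it therefore kills every $e_B$, and so
$\lambda=0$.
\end{proof}

\begin{remark}\label{unimodular}
If $\cH$ is unimodular, the relations \eqref{signs} are the defining relations
of the rings $\cR(F)$, so $e_i\mapsto e_i$ defines a map of $\cA$-algebras
$\cR\to\cQ$. By Lemma \ref{rigid}, this map is $\theta$. In this case
Proposition \ref{key} is immediate from Lemma \ref{monomials}(b).
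\end{remark}

\section{Computing the IC sheaf}

We now prove Theorem \ref{first}. The decomposition \eqref{sum} lets us pass
from stalks to global cohomology, and Proposition \ref{key} lets us pass from a
punctured cone to its vertex.

\subsection{From stalks to global sections}

\begin{lemma}\label{Leray}
Suppose that $\Loc\IC\cong\cR$ over an open set $U\subset L$, and consider
$\Gamma\colon\IH^\udot_T(\M_U)\to\cR(U)$.
\begin{enumerate}
\item[(a)] If $U=L$, then $\Gamma$ is bijective.
\item[(b)] If $\cH$ is central of rank $r>0$ and $U=\bdy I$, then $\Gamma$ is
bijective in degrees less than $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{descent} and \eqref{sum}, the sheaf $\IC^\mu$ is, over
$\pi^{-1}(U)$, a direct sum of constant sheaves on the subspaces $Y_{G(f)}$.
The Leray spectral sequence of $\M_U\times_TET\to\pi^{-1}(U)$ is therefore
\[
E_2^{p,q}=\bigoplus_{\deg f=q}H^p\big(Y_{G(f)}\cap\pi^{-1}(U)\big)
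\ \Longrightarrow\ \IH_T^{p+q}(\M_U),
\]
and $\Gamma$ is the edge map to the column $p=0$. In case (a) the spaces that
appear are affine spaces, so this is the only column.

In case (b), let $k=\rk G(f)$. The space $Y_{G(f)}\sm\{0\}$ is empty if $k=r$,
and otherwise it is homotopy equivalent to a sphere of dimension $3(r-k)-1$.
Every nonzero term with $p>0$ thus has
\[p+q\ \ge\ 3(r-k)-1+2k\ \ge\ 2r.\]
Hence $\Gamma$ is injective in degrees less than $2r$ and surjective in degrees
less than $2r-1$. Its target is zero in degree $2r-1$.
\end{proof}

We will also use the following observation, which holds for any torus.

\begin{lemma}\label{lowest}
If the lowest nonzero ordinary cohomology group of $P\in D^b_T(pt)$ lies in
degree $k$, then $H^k_T(P)\ne0$.
\end{lemma}

\begin{proof}
The group $H^k_T(P)$ is the space of sections of the lowest cohomology sheaf of
$P$ on $BT$. This local system is constant, since $BT$ is simply connected.
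\end{proof}

\subsection{Proof of Theorem \ref{first}}

By Lemmas \ref{rigid} and \ref{Leray}(a), we need only show that
$\Loc\IC\cong\cR$. We prove by induction on $\rk F$ that there is an
isomorphism over $U_F$ which is the identity at $\emptyset$. By Lemma
\ref{rigid}, such isomorphisms agree on overlaps, so they glue.

The case $F=\emptyset$ is trivial. For the inductive step we replace $\M$ by
$\M_F$. Thus $\cH$ is central of rank $r>0$, we have identified $\Loc\IC$ with
$\cR$ over $\bdy I$, and the remaining stalk is
\[(\Loc\IC)(I)=H^\udot_T(\iota_I^*\IC)=\IH^\udot_T(\M).\]
By \eqref{IC}, the complex $\iota_I^!\IC$ lies in degrees greater than $2r$.
Restriction from $\IH^\udot_T(\M)$ to $\IH^\udot_T(\M_{\bdy I})$ is therefore
bijective in degrees less than $2r$. Lemmas \ref{monomials}(a) and
\ref{Leray}(b) now show that both restriction maps
\[R\longrightarrow\cR(\bdy I)\longleftarrow\IH^\udot_T(\M)\]
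are bijective in those degrees. The $A$-module $R$ has a basis $\{b_k\}$ with
degrees $d_k<2r$, so the first map lifts to an $A$-linear map
$\rho\colon R\to\IH^\udot_T(\M)$. This lift is bijective in degrees less than
$2r$, and it extends our identification to a map of sheaves $\cR\to\Loc\IC$.

The adjunction morphism $\IC\to\iota_{\emptyset*}\R$ gives a map
$\Loc\IC\to\cQ$, and Proposition \ref{key} applies to the composition
$\cR\to\Loc\IC\to\cQ$. The kernel of $\rho$ lies in $\cR(I,\bdy I)$ and is
killed by this composition. Hence $\rho$ is injective in degree $2r$.

Finally, the classes $\rho(b_k)$ define a morphism
$\bigoplus_k\R[-d_k]\to\iota_I^*\IC$ in $D^b_T(pt)$ that induces $\rho$ on
equivariant cohomology. Let $P$ be its cone. Since $\rho$ is bijective below
degree $2r$ and injective in degree $2r$, we have $H^k_T(P)=0$ for $k<2r$. On
the other hand, the ordinary cohomology of $P$ lies in degrees less than $2r$
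by \eqref{IC}. Lemma \ref{lowest} gives $P=0$, so $\rho$ is an isomorphism.
This completes the proof of Theorem \ref{first}.\hfill$\Box$

\medskip
The isomorphism $\Loc\IC\cong\cR$ is unique once it is normalized at
$\emptyset$, so we also obtain \cite[Corollary 4.5]{BP}.

\begin{corollary}\label{ring}
The graded $A$-modules $\IH^\udot_T(\M)$ and $R$ are canonically isomorphic. In
particular, $\IH^\udot_T(\M)\cong R(\cH)$ if $\cH$ is central.
\end{corollary}

\begin{remark}
For central $\cH$ the proof shows that $\IH^\udot(\M)\cong R/VR$, so it also
recovers the Betti numbers of \cite{PW}.
\end{remark}

\section{The ring structure in the derived category}

For the rest of the paper we assume that $\cH$ is unimodular, and we identify
$\Loc\IC$ with $\cR$ and $\IH^\udot_T(\M)$ with $R$. The natural morphism
$u\colon\R\to\IC$ is then the element $1\in R$. For central $\cH$, the
following result is \cite[Theorem 5.1]{BP}.

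\begin{theorem}\label{second}
There is a unique associative morphism $m\colon\IC\otimes\IC\to\IC$ in
$D^b_T(\M)$ such that $m\circ(u\otimes\mathrm{id})=\mathrm{id}$. It is
commutative, and it induces the given multiplications on $\Loc\IC=\cR$ and
$\IH^\udot_T(\M)=R$.
\end{theorem}

\subsection{Extending morphisms over a stratum}

For $U\subset L$ open, we write $\Hom^\udot_U$ for morphisms of all degrees in
$D^b_T(\M_U)$. An element of $R$ of degree $d$ is a morphism $\R\to\IC[d]$. We
may therefore evaluate $\phi\in\Hom^\udot_U(\IC^{\otimes n},\IC)$ on elements
$f_1,\dots,f_n\in R$ to obtain
\[\phi(f_1,\dots,f_n):=\phi\circ(f_1\otimes\dots\otimes f_n)\in\IH^\udot_T(\M_U).\]
No signs will arise, because $R$ lies in even degrees.

Let $F$ be a maximal element of $U$, and put $U':=U\sm\{F\}$. Choose
homogeneous elements $b_1,\dots,b_s\in R$ that restrict to a basis of $\cR(F)$
over $\cA(F)$, and let
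\[Z_F:=H^\udot_T(S_F;\iota_F^!\IC).\]

\begin{lemma}\label{extend}
The natural map $Z_F\to\IH^\udot_T(\M_U)$ identifies $Z_F$ with the kernel of
restriction to $\M_{U'}$. More generally, for every $n\ge0$ the restriction
\[\Hom^\udot_U(\IC^{\otimes n},\IC)\to\Hom^\udot_{U'}(\IC^{\otimes n},\IC)\]
is surjective, and $\phi\mapsto\big(\phi(b_{k_1},\dots,b_{k_n})\big)$
identifies its kernel with the space of all families of elements of $Z_F$
indexed by $\{1,\dots,s\}^n$.
\end{lemma}

\begin{proof}
The $b_k$ define a morphism
\begin{equation}\label{free}
\bigoplus_k\R_{S_F}[-\deg b_k]\longrightarrow\iota_F^*\IC
\end{equation}
that induces an isomorphism on the equivariant cohomology of each orbit. By
Lemma \ref{lowest} for the torus $T_F$, its cone vanishes on each orbit, so
\eqref{free} is an isomorphism. By \eqref{IC}, the cohomology sheaves of
$\iota_F^!\IC$ then lie in even degrees. The space $S_F\times_TET$ is a bundle
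over $Y_F^\circ$ with fiber $BT_F$, so it is simply connected, and its
cohomology is even by Proposition \ref{open}. It follows that $Z_F$ lies in
even degrees.

The stratum $S_F$ is closed in $\M_U$, so there is a long exact sequence
\[
\cdots\to\Hom^\udot(\iota_F^*\IC^{\otimes n},\iota_F^!\IC)\to
\Hom^\udot_U(\IC^{\otimes n},\IC)\to
\Hom^\udot_{U'}(\IC^{\otimes n},\IC)\to\cdots.
\]
By \eqref{free}, evaluation on the tuples $(b_{k_1},\dots,b_{k_n})$ identifies
the first term with a sum of even shifts of $Z_F$. Induction on $|U|$ shows
that all three terms lie in even degrees, so the connecting maps vanish.
\end{proof}

\begin{corollary}\label{faithful}
A morphism $\IC^{\otimes n}\to\IC$ is determined by its values on $R^n$.
\end{corollary}

\begin{proof}
If all of its values are zero and it vanishes on $\M_{U'}$, then it vanishes on
$\M_U$ by Lemma \ref{extend}. Now use induction on $|U|$.
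\end{proof}

\begin{lemma}\label{operators}
For any nonempty open $U\subset L$, the class $e_i\in H^2_T(S_\emptyset)$
extends uniquely to a morphism $\epsilon_i\colon\IC\to\IC[2]$ on $\M_U$. For
$U=L$, it satisfies $\epsilon_i(f)=e_if$ for all $f\in R$.
\end{lemma}

\begin{proof}
For $F\ne\emptyset$ we have $\deg b_k+2\le2\rk F$, while $Z_F$ lies in degrees
greater than $2\rk F$ by \eqref{IC}. The first claim thus follows from Lemma
\ref{extend} with $n=1$.

By Remark \ref{unimodular}, the map $\theta\colon\cR\to\cQ$ given by
restriction to the open stratum is the ring homomorphism $e_i\mapsto e_i$. It
therefore intertwines both $\Loc\epsilon_i$ and multiplication by $e_i$ on
$\cR$ with multiplication by $e_i$ on $\cQ$. Their difference $\eta$ is an
$\cA$-linear endomorphism of $\cR$ of degree two with $\theta\eta=0$, and it
vanishes at $\emptyset$. Suppose that $F\ne\emptyset$ and that $\eta$ vanishes
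on $\bdy F$. Then $\eta$ sends the generators of $\cR(F)$ to elements of
$\cR(F,\bdy F)$ of degree at most $2\rk F$ that are killed by $\theta$. These
are zero by Lemma \ref{monomials}(a,b). Hence $\eta=0$ by induction, and we
take global sections.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

We construct, by induction on $|U|$, a morphism $m\colon\IC\otimes\IC\to\IC$ on
$\M_U$ such that
\begin{equation}\label{product}
m(f,g)=(fg)|_{\M_U}\qquad\text{for all }f,g\in R.
\end{equation}
There is nothing to do if $U$ is empty. Suppose that $m$ has been constructed
on $\M_{U'}$, and use Lemma \ref{extend} to extend it to $\M_U$. The error
\[\delta(f,g):=m(f,g)-(fg)|_{\M_U}\]
takes values in $Z_F$. By the same lemma, we can change the extension so that
$\delta(b_k,b_l)=0$ for all $k$ and $l$. We claim that $\delta$ then vanishes
identically.

Let $W:=\M_{U_F}$, the open set on which $y_i\circ\mu\ne0$ for all $i\notin F$.
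For such $i$, the class $e_i\in H^2_T(S_\emptyset)$ is the restriction of a
class in $H^2_T(W)$. By the uniqueness in Lemma \ref{operators},
$\epsilon_i|_W$ is the cup product with that class. Thus if $c\in R$ is one of
these $e_i$, or is the image of an element of $V_0$, there is a class
$\tilde c\in H^2_T(W)$ with $(cf)|_W=\tilde c\cup f|_W$ for all $f\in R$.
Morphisms on $W$ commute with cup products by classes on $W$, so
\[\delta(cf,g)|_W=\tilde c\cup\delta(f,g)|_W=\delta(f,cg)|_W.\]
By Lemma \ref{monomials}(c) and the graded Nakayama lemma, the $b_k$ generate
$R$ as a module over the subalgebra generated by these elements $c$. Hence
$\delta(f,g)|_W=0$ for all $f$ and $g$. Since $Z_F$ injects into
$\IH^\udot_T(W)$ by Lemma \ref{extend} applied to $U_F$, the claim follows.

We now have a morphism $m$ on $\M$ that satisfies \eqref{product}.
Commutativity, associativity and the unit axiom are equalities between
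morphisms $\IC^{\otimes n}\to\IC$. They hold after evaluation on $R^n$, so they
hold by Corollary \ref{faithful}. The product induced by $m$ on $\cR(F)$ is
compatible with the surjection $R\to\cR(F)$, so it is the given one.

Finally, let $m'$ be any associative morphism with
$m'\circ(u\otimes\mathrm{id})=\mathrm{id}$. On $S_\emptyset$, the unit axiom
forces $m'$ to be the usual multiplication of the constant sheaf. The element
$e_i=\epsilon_i(1)\in R$ restricts to $e_i\in H^2_T(S_\emptyset)$, so Lemma
\ref{operators} gives $m'\circ(e_i\otimes\mathrm{id})=\epsilon_i$. By
associativity,
\[m'(e_if,g)=m'\big(m'(e_i,f),g\big)=m'\big(e_i,m'(f,g)\big)=e_i\,m'(f,g).\]
Since $m'(1,g)=g$ and the $e_i$ generate $R$, it follows that $m'(f,g)=fg$ for
all $f,g\in R$. Corollary \ref{faithful} gives $m'=m$, which completes the
proof of Theorem \ref{second}.\hfill$\Box$

{\small
\begin{thebibliography}{BBFK}

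\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, and L.~Kaup,
{\em Combinatorial intersection cohomology for fans}, Tohoku Math. J. {\bf 54}
(2002).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne,
{\em Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[BeL]{BeL} J.~Bernstein and V.~Lunts, {\em Equivariant sheaves and
functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[BD]{BD} R.~Bielawski and A.~Dancer, {\em The geometry and topology of
toric hyperk\"ahler manifolds}, Comm. Anal. Geom. {\bf 8} (2000).

\bibitem[Bj]{Bj} A.~Bj\"orner, {\em The homology and shellability of matroids
and geometric lattices}, in Matroid applications, Cambridge Univ. Press, 1992.

\bibitem[BM]{BM} T.~Braden and C.~Mautner, {\em Ringel duality for perverse
sheaves on hypertoric varieties}, arXiv:1709.03004.

\bibitem[BP]{BP} T.~Braden and N.~Proudfoot, {\em The hypertoric intersection
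cohomology ring}, Invent. Math. {\bf 177} (2009); arXiv:0802.0641.

\bibitem[BrL]{BrL} P.~Bressler and V.~Lunts, {\em Intersection cohomology on
nonrational polytopes}, Compositio Math. {\bf 135} (2003).

\bibitem[Co]{Co} R.~Cordovil, {\em A commutative algebra for oriented
matroids}, Discrete Comput. Geom. {\bf 27} (2002).

\bibitem[dCM]{dCM} M.~de Cataldo and L.~Migliorini, {\em The hard Lefschetz
theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup.
{\bf 35} (2002).

\bibitem[dLS]{dLS} M.~de Longueville and C.~Schultz, {\em The cohomology rings
of complements of subspace arrangements}, Math. Ann. {\bf 319} (2001).

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, {\em Intersection homology II},
Invent. Math. {\bf 72} (1983).

\bibitem[HSt]{HSt} T.~Hausel and B.~Sturmfels, {\em Toric hyperk\"ahler
varieties}, Doc. Math. {\bf 7} (2002).

\bibitem[HSw]{HSw} T.~Hausel and E.~Swartz, {\em Intersection forms of toric
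hyperk\"ahler varieties}, Proc. Amer. Math. Soc. {\bf 134} (2006).

\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner, and G.~Williamson,
{\em Parity sheaves}, J. Amer. Math. Soc. {\bf 27} (2014).

\bibitem[Ko]{Ko} H.~Konno, {\em Cohomology rings of toric hyperk\"ahler
manifolds}, Internat. J. Math. {\bf 11} (2000).

\bibitem[MP]{MP} M.~McBreen and N.~Proudfoot, {\em Intersection cohomology and
quantum cohomology of conical symplectic resolutions}, Algebr. Geom. {\bf 2}
(2015); arXiv:1410.6240.

\bibitem[Mo]{Mo} D.~Moseley, {\em Equivariant cohomology and the
Varchenko--Gelfand filtration}, arXiv:1110.5369.

\bibitem[PS]{PS} N.~Proudfoot and D.~Speyer, {\em A broken circuit ring},
Beitr\"age Algebra Geom. {\bf 47} (2006), 161--166.

\bibitem[PW]{PW} N.~Proudfoot and B.~Webster, {\em Intersection cohomology of
hypertoric varieties}, J. Algebraic Geom. {\bf 16} (2007), 39--63.

\end{thebibliography}
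}

\end{document}
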